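\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\KL}{\underline{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Relative hard Lefschetz from Soergel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relative hard Lefschetz theorem and
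Hodge--Riemann relations of Elias and Williamson for Soergel bimodules.
After adjoining $d$ generators to the Coxeter system, the $d$-th power of
the Lefschetz operator becomes a local intersection form. Its rank is
given by Soergel's conjecture, and its signature by the Hecke algebra at
$v=\sqrt{-1}$. The same construction proves their conjecture on tensor
products of arbitrary length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a Coxeter system $(W,S)$. Its Hecke algebra $\HC$ has two
distinguished bases over $\ZM[v^{\pm1}]$, the standard basis $\{H_x\}$ and
the Kazhdan--Lusztig basis $\{\KL_x\}$. We normalize so that
$\KL_s=H_s+v$ for $s\in S$, and write
\[
\KL_x=\sum_y h_{y,x}H_y,\qquad \KL_x\KL_y=\sum_z\mu_{x,y}^z\KL_z .
\]
To a reflection representation $\hg$ of $W$, Soergel \cite{So} attached a
monoidal category of graded bimodules over $R=\Sym(\hg^*)$ whose split
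Grothendieck ring is $\HC$. He conjectured that its indecomposable objects
$B_x$ have classes $\KL_x$. Elias and Williamson proved this in
\cite{EW14}, so that $h_{y,x}$ and $\mu_{x,y}^z$ have non-negative
coefficients.

In \cite{EW21} they went on to establish an analogue of the relative hard
Lefschetz theorem of \cite{BBD}. It concerns the perverse cohomology
$H^i(B)$ of a Soergel bimodule $B$, which collects the summands of the
form $B_z(-i)$.

\begin{thm}[Elias--Williamson]\label{thm:rhl}
Let $x,y\in W$, and let $\rho\in\hg^*$ be positive on every simple coroot.
Let $\eta$ be the endomorphism $b\otimes b'\mapsto b\rho\otimes b'$ of
$B_x\otimes_RB_y$. Then for every $d\ge0$ we have an isomorphism
\[
\eta^d:H^{-d}(B_x\otimes_RB_y)\simto H^{d}(B_x\otimes_RB_y).
\]
\end{thm}

They also proved the accompanying Hodge--Riemann relations
(Theorem~\ref{thm:main} below). They deduced that the $\mu_{x,y}^z$ are
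unimodal, and that Lusztig's tensor categories of two-sided cells are
rigid. Their proof, the only one known to us, is a double induction on the
Hodge--Riemann relations for $B_xB_y$ and for $B_xB_sB_y$. It combines a
factorization of $\eta$ through Rouquier complexes, three limit arguments,
and a calculation with singular Soergel bimodules.

Here we derive both theorems directly from the results of \cite{EW14},
\emph{applied to a larger Coxeter group}. Adjoin commuting generators
$t_1,\dots,t_d$, having no relation with $S$, whose simple roots restrict
to $-\rho$ on $\hg$. We will see that the multiplicity of $B_z$, for
$z\in W$, in
\[
B_xB_{t_1}\cdots B_{t_d}B_y
\]
is the rank of $\eta^d$ on the $B_z$-part of $H^{-d}(B_xB_y)$. By Soergel's
conjecture this multiplicity can be computed in the Hecke algebra of the
larger group. The computation takes a few lines, and shows that the rank
is maximal. A second computation in the same algebra gives the signs.
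There is no induction on $x$ and $y$, no limit argument, and no use of
complexes or singular bimodules. We use no result of \cite{EW21}.

\begin{remark}
The geometric motivation is as follows. If $\mathcal L$ is relatively
ample for $X\to Y$, the zero section of $(\mathcal L^{-1})^{\oplus d}$ can
be contracted along the fibres of $X\to Y$. Its Euler class is
$(-c_1(\mathcal L))^d$, and the decomposition theorem for the contraction
forces this class to give a Lefschetz isomorphism. The new generators
supply this vector bundle.
\end{remark}

Elias and Williamson conjectured that their theorems extend to
$B_{x_1}\cdots B_{x_m}$ for all $m$ \cite[Conjecture 3.4]{EW21}. In the
last section we prove this too (Theorem~\ref{thm:long}). That section does
use an induction and a limit, but the proof of Theorems \ref{thm:rhl} and
\ref{thm:main} is independent of it.

\subsection{Related work}
That multiplicities are ranks of intersection forms is well known; see
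\cite{dCM02}, \cite[Lemma 7.1]{So} and \cite{JMW}. The link between hard
Lefschetz and cones is classical; see \cite{BL}, and \cite{Wi16} for
Soergel bimodules. The closest precedent we know for enlarging the group
is \cite{Wi17}, where Williamson realizes numbers from Schubert calculus
as intersection forms in a larger symmetric group. Our signature formula
is an analogue of the Hodge index theorem. The substitution $q\mapsto-q$
governs signatures in a similar way in Yee's work \cite{Yee}. The last
section adapts the standard deduction of hard Lefschetz from
Hodge--Riemann in lower dimension \cite{McM,dCM02,AHK}, and the
deformation method of \cite{dCM05,EW14,EW21}. The quotients
$V/\ker\eta$ occurring there are those of the descent lemma of \cite{CKS};
see \cite{AHL} for a recent abstract treatment of relative Lefschetz
theorems.

\section{Background}

\subsection{Realizations}
A \emph{realization} of $(W,S)$ is a finite-dimensional real vector space
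$\hg$, with linearly independent roots $\alpha_s\in\hg^*$ and linearly
independent coroots $\alpha_s^\vee\in\hg$ $(s\in S)$, subject to the
following conditions. We have $\la\alpha_s,\alpha_s^\vee\ra=2$. For
$s\ne t$, the numbers $\la\alpha_s,\alpha_t^\vee\ra$ and
$\la\alpha_t,\alpha_s^\vee\ra$ both vanish if $m_{st}=2$. Otherwise both
are negative, and their product is $4\cos^2(\pi/m_{st})$ if
$m_{st}<\infty$, and is at least $4$ if $m_{st}=\infty$. We call $\hg$
\emph{standard} if $\la\alpha_s,\alpha_t^\vee\ra=-2\cos(\pi/m_{st})$ for
all $s,t$. The standard realizations, and those of generalized Cartan
matrices, are the ones allowed in \cite{EW21}.

The group $W$ acts by
$s\lambda=\lambda-\la\lambda,\alpha_s^\vee\ra\alpha_s$. An element
$\lambda\in\hg^*$ is \emph{dominant regular} if it is positive on every
$\alpha_s^\vee$. Every root and coroot is positive or negative in the
usual way \cite[\S4.2]{BB}, so for such $\lambda$
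\begin{equation}\label{eq:pos}
\la w\lambda,\alpha_s^\vee\ra>0\iff sw>w .
\end{equation}
The next lemma is \cite[Proposition 2.1]{So} in the standard case.

\begin{lem}\label{lem:faithful}
Every realization is reflection faithful: the action is faithful, and
$w-1$ has rank one exactly when $w$ is conjugate to an element of $S$.
\end{lem}

\begin{proof}
Let $Q\subset\hg^*$ be the set of non-zero, non-negative combinations of
the $\alpha_s$, and fix $\lambda$ dominant regular. By \eqref{eq:pos} and
induction on length, $\lambda-w\lambda\in Q$ for $w\ne1$. So the action is
faithful. Moreover $(w-1)^2=0$ forces $w=1$, because it gives
$(\lambda-w\lambda)+(\lambda-w^{-1}\lambda)=0$.

Suppose that $w-1$ has image a line $\RM\gamma\subset\hg^*$. Then
$w\gamma=\det(w)\gamma$ and $w\gamma\ne\gamma$, so $w\gamma=-\gamma$. For
every $u\in W$ the line $\RM u\gamma$ contains $\lambda-uwu^{-1}\lambda$,
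so $u\gamma\in\pm Q$. Writing $w$ as a word in $S$, we find $u\in W$ and
$s\in S$ such that $u\gamma$ and $su\gamma$ have opposite signs. As $s$
changes only the coefficient of $\alpha_s$, we get
$u\gamma\in\RM\alpha_s$. Now $w'=suwu^{-1}$ fixes $\alpha_s$, and $w'-1$
has image in $\RM\alpha_s$. Hence $(w'-1)^2=0$ and $w=u^{-1}su$. The
converse is clear.
\end{proof}

\subsection{Soergel bimodules and polarizations}
Grade $R=\Sym(\hg^*)$ with $\hg^*$ in degree $2$, and put
$B(1)^i=B^{i+1}$. Juxtaposition denotes $\otimes_R$, for bimodules and for
maps, and a bimodule stands for its identity map. Thus $MrN$ is
multiplication by $r\in R$ in the gap between $M$ and $N$. We write
$\Hom^i$ for bimodule maps of degree $i$. The category $\BC$ of Soergel
bimodules is generated by the $B_s=R\otimes_{R^s}R(1)$, $s\in S$, under
tensor products, shifts, sums and summands. Its objects are free of finite
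rank as left and as right $R$-modules.

A \emph{polarization} of $B\in\BC$ is a graded symmetric form
$B\times B\to R$ which is bilinear and perfect for the right action, and
for which the left action is self-adjoint. A map $f$ between polarized
bimodules has an adjoint $f^*$ of the same degree. We polarize $R$ by
multiplication, $B_s$ by
\[
\la p\otimes q,p'\otimes q'\ra=\frac{pp'-s(pp')}{\alpha_s}\,qq',
\]
and a tensor product of polarized bimodules by
\begin{equation}\label{eq:tensor}
\la b\otimes c,b'\otimes c'\ra=\big\la\la b,b'\ra c,\,c'\big\ra .
\end{equation}
This form is perfect, because tensor products of dual bases are dual
bases. The construction is associative, it distributes over orthogonal
sums, and $(f\otimes g)^*=f^*\otimes g^*$.

The following theorem is our only substantial input; see \cite{So} and
\cite[Theorem 1.1, \S1.2 and Proposition 6.12]{EW14}. Parts (1)--(3) are
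already needed to formulate the results of \cite{EW21}.

\begin{thm}[Soergel, Elias--Williamson]\label{thm:input}
Let $\hg$ be a realization of a Coxeter system $(W,S)$.
\begin{enumerate}
\item The indecomposable objects of $\BC$ are the shifts of bimodules
$B_x$, $x\in W$, and $[B_x(i)]\mapsto v^i\KL_x$ is a ring isomorphism from
the split Grothendieck ring of $\BC$ to $\HC$.
\item $\Hom^i(B_x,B_y)=0$ for $i<0$. The space $\Hom^0(B_x,B_y)$ is $\RM$
if $x=y$, and is zero otherwise.
\item If $x=s_1\cdots s_n$ is reduced, then $B_x$ is a summand of
$B_{s_1}\cdots B_{s_n}$ and inherits a polarization from it. Up to a
positive scalar this is independent of all choices.
\item If $s\in S$ and $xs>x$, the form $(f,g)\mapsto f^*\circ g\in\RM$ on
$\Hom^0(B_z,B_xB_s)$ is $(-1)^{(\ell(x)+1-\ell(z))/2}$-definite.
\end{enumerate}
\end{thm}

We always polarize $B_x$ as in (3). For odd $j$, calling a space
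$(-1)^{j/2}$-definite means that it is zero.

\begin{remark}\label{rem:general}
The paper \cite{EW14} is written for standard realizations, but its proof
uses only reflection faithfulness and \eqref{eq:pos}. This is the
generality of Riche's account \cite[\S2]{Ri}; see also the footnote on
realizations in \cite[\S2.1]{EW21}. Our theorems for standard $\hg$ can
also be obtained from the standard case of Theorem~\ref{thm:input} alone;
see Remark~\ref{rem:standard}.
\end{remark}

\subsection{Perverse cohomology and multiplicity spaces}
Decompose $B\in\BC$ into indecomposables, and let $\tau_{\le i}B$ be the
sum of the summands $B_z(-j)$ with $j\le i$. By
Theorem~\ref{thm:input}(2), this filtration is canonical and is preserved
by maps of degree zero. The \emph{perverse cohomology} of $B$ and the
\emph{multiplicity spaces} $H_z^i(B)$ are defined by
\[
H^i(B)=(\tau_{\le i}B/\tau_{\le i-1}B)(i)
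=\bigoplus_{z\in W}H^i_z(B)\otimes_\RM B_z .
\]
Thus $H_z^\bullet$ is an additive functor to graded vector spaces,
defined on maps of every degree, and
\begin{equation}\label{eq:class}
[B]=\sum_{z,i}\dim H^i_z(B)\,v^{-i}\KL_z .
\end{equation}
Since $H_z^\bullet(B_z)=\RM$ in degree zero, a map $f\in\Hom^i(B_z,B)$ has
a class $[f]=H_z^\bullet(f)(1)\in H^i_z(B)$. Every element of $H_z^i(B)$
is such a class, as one sees from the inclusions of summands.

Right multiplication by $\lambda\in\hg^*$ is zero on $H_z^\bullet(B_z)$
for degree reasons, hence on every $H_z^\bullet(B)$. A $W$-invariant
polynomial acts in the same way on both sides of a Soergel bimodule.
Therefore
\begin{equation}\label{eq:invariant}
\text{$M\lambda N$ acts as zero on $H_z^\bullet(MN)$ if
$\lambda\in\hg^*$ is $W$-invariant.}
\end{equation}

Suppose that $B$ is polarized. For $f\in\Hom^i(B_z,B)$ and
$g\in\Hom^{-i}(B_z,B)$, put
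\[
\la[f],[g]\ra=f^*\circ g\in\Hom^0(B_z,B_z)=\RM .
\]
This scalar is symmetric in $f$ and $g$. It equals
$H_z^\bullet(f^*)[g]$, so it depends only on the two classes. If
$[g]\neq0$, it is non-zero when $f^*$ is the projection onto a suitable
summand. We obtain a non-degenerate graded symmetric form on
$H_z^\bullet(B)$, for which adjoint maps induce adjoint maps. In
particular $\dim H_z^i(B)=\dim H_z^{-i}(B)$. The form is characterized by
$\la f(b),g(b')\ra=\la[f],[g]\ra\la b,b'\ra$, so it is the one used in
\cite[\S2.4]{EW21}.

\section{Relative hard Lefschetz and Hodge--Riemann}

\subsection{Statement}
Let $V$ be a finite-dimensional graded real vector space with a
non-degenerate graded symmetric form, and let $L$ be a self-adjoint
operator of degree $2$. For $d\ge0$, the \emph{Lefschetz form} on $V^{-d}$
is $\la\xi,L^d\xi'\ra$, and the \emph{primitive subspace} is
$P^{-d}=V^{-d}\cap\ker L^{d+1}$. We say that $L$ satisfies \emph{hard
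Lefschetz} if each $L^d:V^{-d}\to V^d$ is bijective. We say that $L$
satisfies $HR(k)$ if moreover the Lefschetz form is
$(-1)^{(k-d)/2}$-definite on $P^{-d}$ for each $d\ge 0$.

The following is the main theorem of \cite{EW21} (Theorem 3.3 there). It
contains Theorem~\ref{thm:rhl}.

\begin{thm}\label{thm:main}
Let $x,y,z\in W$ and let $\rho$ be dominant regular. The operator
$\eta=B_x\rho B_y$ on $H_z^\bullet(B_xB_y)$ satisfies
$HR(\ell(x)+\ell(y)-\ell(z))$.
\end{thm}

\subsection{Structure of the proof}
Put $V=H_z^\bullet(B_xB_y)$. In \S\ref{sec:adjoin} we construct the larger
Coxeter system, and with it the bimodule $C=B_xB_{t_1}\cdots B_{t_d}B_y$.
There are then three steps.
\begin{enumerate}
\item $H_z^0(C)$ is the quotient of $V^{-d}$ by the radical of the
Lefschetz form (Proposition~\ref{prop:insert}).
\item $H_z^0(C)$ has the same dimension as $V^{d}$
(Lemma~\ref{lem:hecke}). This gives hard Lefschetz.
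\item The signature of $H_z^0(C)$ is an alternating sum of the dimensions
of the $H^j_z(C)$ (Proposition~\ref{prop:index}). This gives the signs.
\end{enumerate}

\section{The proof}

\subsection{Adjoining generators}\label{sec:adjoin}
Fix $d\ge1$, and $\rho\in\hg^*$ such that each $\la\rho,\alpha_s^\vee\ra$
is either $0$ or at least $2$. (The value $0$ is needed only in
\S\ref{sec:long}.) Let $\wt W$ be the Coxeter group generated by
$S\sqcup\{t_1,\dots,t_d\}$, with the old relations on $S$, with
$m_{t_it_j}=2$ for $i\ne j$, and with
\[
m_{st_i}=2\ \text{ if }\la\rho,\alpha_s^\vee\ra=0,\qquad
m_{st_i}=\infty\ \text{ otherwise}.
\]
Choose $\rho^\vee\in\hg$ with
$\la\alpha_s,\rho^\vee\ra=\la\rho,\alpha_s^\vee\ra$ for all $s\in S$. Let
$E$ have basis $e_1,\dots,e_{2d}$ and put $\wt\hg=\hg\oplus E$. Keep the
old roots and coroots, and set
\[
\alpha_{t_i}^\vee=-\rho^\vee+e_i,\qquad
\alpha_{t_i}=-\rho+2e_i^*-\la\rho,\rho^\vee\ra(e_1^*+\dots+e_d^*)
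+e_{d+i}^* .
\]
The roots are linearly independent, as are the coroots, and
\[
\la\alpha_{t_i},\alpha_{t_j}^\vee\ra=2\delta_{ij},\qquad
\la\alpha_{t_i},\alpha_s^\vee\ra=\la\alpha_s,\alpha_{t_i}^\vee\ra
=-\la\rho,\alpha_s^\vee\ra .
\]
So $\wt\hg$ is a realization of $\wt W$, and Theorem~\ref{thm:input}
applies to it.

Put $A=\Sym(E^*)$ and $\wt R=R\otimes_\RM A$. As $W$ acts trivially on
$A$, the functor $-\otimes_\RM A$ is monoidal and sends the polarized
bimodule $B_s$ to its counterpart over $\wt R$. On Grothendieck rings it
is therefore the natural inclusion of Hecke algebras, which preserves the
Kazhdan--Lusztig basis. By Theorem~\ref{thm:input}(1) and (3), it sends
each polarized $B_x$, $x\in W$, to its counterpart. So it changes neither
the multiplicity spaces, nor their forms, nor the operators on them, and
we omit it from the notation. As in \eqref{eq:invariant}, elements of
$E^*$ act as zero on these spaces. Hence for $M,N\in\BC$,
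\begin{equation}\label{eq:root}
\text{$M\alpha_{t_i}N$ and $-M\rho N$ induce the same operator on
$H_z^\bullet(MN)$.}
\end{equation}

\subsection{Lefschetz forms are intersection forms}
For a simple reflection $t$, the bimodule $B_t$ has a basis as a right
$\wt R$-module consisting of $1\otimes1$ and
$c_t=\frac12(\alpha_t\otimes1+1\otimes\alpha_t)$. One has $rc_t=c_tr$ for
all $r\in\wt R$, and $\la c_t,c_t\ra=\alpha_t$. So $1\mapsto c_t$ defines
a bimodule map $\delta_t:\wt R\to B_t$ of degree one, and
$\delta_t^*\circ\delta_t$ is multiplication by $\alpha_t$.

\begin{prop}\label{prop:insert}
Let $M,N\in\BC$ be polarized and let $z\in W$. Put $V=H_z^\bullet(MN)$,
$\eta=M\rho N$ and $C=MB_{t_1}\cdots B_{t_d}N$. The map
\[
\delta=M\delta_{t_1}\cdots\delta_{t_d}N:MN\to C
\]
induces a surjection $\pi:V\to H_z^\bullet(C)$ of degree $d$. Its kernel
is $\ker\eta^d$, and
\begin{equation}\label{eq:isometry}
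\la\pi\xi,\pi\xi'\ra=(-1)^d\la\xi,\eta^d\xi'\ra
\qquad(\xi,\xi'\in V).
\end{equation}
\end{prop}

\begin{proof}
We claim that every bimodule map $B_z\to C$ factors through $\delta$. Fix
$j\le d$, and put $t=t_j$ and $M'=MB_{t_1}\cdots B_{t_{j-1}}$. Every
$\wt R$-bimodule has an endomorphism $D(b)=e_j^*b-be_j^*$, and $D$
commutes with all bimodule maps. The form $e_j^*$ is fixed by every simple
reflection except $t$. Hence $D$ vanishes on $B_z$, $M'$ and $N$. On $B_t$
we have $D(c_t)=0$ and $D(1\otimes1)\ne0$, so
\[
0\to\wt R\xrightarrow{\ \delta_t\ }B_t\xrightarrow{\ D\ }B_t
\]
is exact. It stays exact when we tensor with $M'$ on the left and $N$ on
the right, since both are free on each side. The last map then becomes the
endomorphism $D$ of $M'B_tN$. A bimodule map $B_z\to M'B_tN$ lands in the
kernel of $D$, and so factors through $M'\delta_tN$. Taking $j=d,\dots,1$
in turn proves the claim.

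It follows that $\pi$ is surjective. We have
$\delta^*\circ\delta=M(\alpha_{t_1}\cdots\alpha_{t_d})N$, which acts on
$V$ as $(-\eta)^d$ by \eqref{eq:root}. This is \eqref{eq:isometry}. The
forms on $V$ and $H_z^\bullet(C)$ are non-degenerate, so
$\ker\pi=\ker\eta^d$.
\end{proof}

\subsection{Hard Lefschetz}
Let $x,y,z\in W$ and let $\rho$ be dominant regular. Rescaling $\rho$, we
may assume that $\la\rho,\alpha_s^\vee\ra\ge2$ for all $s\in S$. Then
$\wt W$ is the free product of $W$ and
$U=\la t_1,\dots,t_d\ra\cong(\ZM/2\ZM)^d$. Put
\[
V=H_z^\bullet(B_xB_y),\qquad C=B_xB_{t_1}\cdots B_{t_d}B_y .
\]

\begin{lem}\label{lem:hecke}
For $i\ge0$ we have $\dim H_z^i(C)=\dim V^{d+i}$.
\end{lem}

\begin{proof}
In the Hecke algebra of $\wt W$, let
\[
\Lambda=\bigoplus_{w\in\wt W}v\ZM[v]H_w
=\bigoplus_{w\in\wt W}v\ZM[v]\KL_w ,
\]
so that $\KL_w\equiv H_w$ modulo $\Lambda$. If $a,b\in W$ and
$1\ne u\in U$, then lengths add in $aub$, and $H_aH_uH_b=H_{aub}$. Hence
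$\KL_xH_u\KL_y\in H_{xuy}+\Lambda$. Expanding
$\KL_{t_1}\cdots\KL_{t_d}=\sum_{u\in U}v^{d-\ell(u)}H_u$ gives
\begin{equation}\label{eq:congruence}
[C]\equiv v^d\,\KL_x\KL_y+\KL_{xt_1\cdots t_dy}\pmod\Lambda .
\end{equation}
Now compare the coefficients of $v^{-i}\KL_z$, using \eqref{eq:class} for
$W$ and for $\wt W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rhl}]
We may assume $d\ge1$. By Proposition~\ref{prop:insert} and
Lemma~\ref{lem:hecke}, the rank of $\eta^d:V^{-d}\to V^d$ is
\[
\dim H_z^0(C)=\dim V^d=\dim V^{-d}.
\]
So this map is an isomorphism, for every $z\in W$.
\end{proof}

\begin{remark}
Unimodality needs even less. Write $\mu_{x,y}^z=\sum_{d\ge1}a_d[d]$, where
$[d]=(v^d-v^{-d})/(v-v^{-1})$. Then
\[
a_d=\text{the coefficient of $v$ in }h_{z,\,xt_1\cdots t_dy},
\]
so $a_d\ge0$ by the positivity of Kazhdan--Lusztig polynomials for
$\wt W$. Indeed, put $w=xt_1\cdots t_dy$. By \eqref{eq:congruence} and bar
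invariance, $[C]=\KL_w+\sum_{z\in W}\nu_z\KL_z$, where $\nu_z$ is bar
invariant and $\nu_z\equiv v^d\mu_{x,y}^z$ modulo $v\ZM[v]$. Keeping only
the standard basis elements indexed by $W$, we get
\[
\sum_{z\in W}h_{z,w}H_z=\sum_{z\in W}(v^d\mu_{x,y}^z-\nu_z)\KL_z .
\]
On the right, the coefficient of $vH_z$ is the difference of the
coefficients of $v^{1-d}$ and $v^{-1-d}$ in $\mu_{x,y}^z$, which is $a_d$.
\end{remark}

\subsection{Signs via the Hecke algebra}
Put $\iota=\sqrt{-1}$, and write $\sign$ for the signature of a real
symmetric form. The next proposition holds for every Coxeter system and
realization. We will apply it to $\wt W$.

\begin{prop}\label{prop:index}
Let $B=B_{x_1}\cdots B_{x_m}$ and $n=\sum_i\ell(x_i)$. For every $z$,
\[
\sign H_z^0(B)=\sum_{j\in\ZM}\iota^{\,n-\ell(z)-j}\dim H_z^j(B).
\]
\end{prop}

\begin{proof}
Let $\HC_\iota$ be the $\CM$-algebra obtained from $\HC$ by setting
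$v=\iota$. It has a basis $b_x=\iota^{\ell(x)}\KL_x$. For any polarized
$M\in\BC$, define
\[
\sigma(M)=\sum_z\big(\sign H_z^0(M)\big)\,b_z\in\HC_\iota .
\]
Then $\sigma$ is additive on orthogonal sums, and $\sigma(B_x)=b_x$. It
suffices to show that $\sigma$ is multiplicative. For then
$\sigma(B)=\iota^n\KL_{x_1}\cdots\KL_{x_m}$, and the proposition follows
from \eqref{eq:class}.

Call $M$ \emph{neutral} if $M=P\oplus Q$ as a graded bimodule, where
$\la P,P\ra=0$ and $P,Q$ have equal rank as right $R$-modules. We make
three observations.

(a) \emph{If $M$ is neutral, so are $MN$ and $NM$ for any polarized $N$.}
This is immediate from \eqref{eq:tensor}.

(b) \emph{If $M$ is neutral, then $\sigma(M)=0$.} The subspace
$H_z^\bullet(P)$ of $H_z^\bullet(M)$ is isotropic, so
$\dim H_z^\bullet(P)\le\dim H_z^\bullet(Q)$. Comparing ranks shows that
equality holds for all $z$. Hence
$\sign H_z^0(M)=\sign H_z^\bullet(M)=0$.

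(c) \emph{Every polarized $M$ is an orthogonal sum of a neutral bimodule
and of copies of various $B_z$, each with plus or minus its usual form.}
If $H_z^0(M)\neq0$, choose $f\in\Hom^0(B_z,M)$ with $f^*\circ f=\pm1$.
Then $M$ is the orthogonal sum of $f(B_z)$ and $\ker f^*$. Repeating this,
we may assume $H^0(M)=0$. The summand $\tau_{\le-1}M$ then has half the
rank of $M$, as $\dim H_z^i(M)=\dim H_z^{-i}(M)$. It is isotropic: if $f$
and $g$ are inclusions of two of its indecomposable summands, then
$f^*\circ g$ is a map $B_w\to B_z$ of negative degree, and so vanishes.

Define a bilinear product $*$ on $\HC_\iota$ by
$b_x*b_y=\sigma(B_xB_y)$. By (a)--(c),
$\sigma(MN)=\sigma(M)*\sigma(N)$ for all polarized $M$ and $N$. In
particular $*$ is associative, with unit $1$. We claim that
$b_x*b_s=b_xb_s$ for $s\in S$. If $xs<x$, then
$\KL_x\KL_s=(v+v^{-1})\KL_x$ and both sides are zero. If $xs>x$, then the
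$\mu_{x,s}^z$ are integers, $H_z^0(B_xB_s)=\Hom^0(B_z,B_xB_s)$, and
Theorem~\ref{thm:input}(4) gives
\[
b_x*b_s=\sum_z\iota^{\,\ell(x)+1-\ell(z)}\mu_{x,s}^z\,b_z=b_xb_s .
\]
The $b_s$ generate the algebra $\HC_\iota$, so by associativity $*$ is
the usual product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\ell(x)+\ell(y)-\ell(z)$. Each $B_w$ lives in degrees of the parity
of $\ell(w)$, so $V^{-d}=0$ unless $d\equiv k\pmod 2$. Fix such a $d\ge0$,
and put
\[
\e=(-1)^{(k-d)/2},\qquad n_j=\dim V^{d+2j}=\dim V^{-d-2j}\quad(j\ge0).
\]
Let $\sigma_d$ be the signature of the Lefschetz form on $V^{-d}$. By
Proposition~\ref{prop:insert}, $\sigma_d=(-1)^d\sign H_z^0(C)$. By
Lemma~\ref{lem:hecke}, $\dim H_z^{\pm2j}(C)=n_j$. (For $d=0$ both
statements hold trivially with $C=B_xB_y$.) Since
$(-1)^d\iota^{\,k+d}=\e$, Proposition~\ref{prop:index} gives the first of
the following formulas. The second is the same formula for $d+2$.
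\begin{align*}
\sigma_d&=\e\,(n_0-2n_1+2n_2-2n_3+\cdots),\\
\sigma_{d+2}&=-\e\,(n_1-2n_2+2n_3-\cdots).
\end{align*}
By hard Lefschetz, $V^{-d}=P^{-d}\oplus\eta V^{-d-2}$. This sum is
orthogonal for the Lefschetz form, and $\eta$ maps $V^{-d-2}$
isometrically onto the second summand. The signature on $P^{-d}$ is
therefore
\[
\sigma_d-\sigma_{d+2}=\e\,(n_0-n_1)=\e\dim P^{-d}.
\]
So the form on $P^{-d}$ is $\e$-definite.
\end{proof}

\section{Longer tensor products}\label{sec:long}

Let $x_1,\dots,x_m\in W$. We call an endomorphism of
$B_{x_1}\cdots B_{x_m}$ \emph{ample} if it has the form
\[
L=\sum_{j=1}^{m-1}B_{x_1}\cdots B_{x_j}\,\rho_j\,B_{x_{j+1}}\cdots B_{x_m}
\]
with every $\rho_j$ dominant regular. The following is
\cite[Conjecture 3.4]{EW21}, in the stronger form proposed just after its
statement.

\begin{thm}\label{thm:long}
Let $z\in W$ and $k=\sum_j\ell(x_j)-\ell(z)$. Every ample operator
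satisfies $HR(k)$ on $V=H_z^\bullet(B_{x_1}\cdots B_{x_m})$.
\end{thm}

We use two standard consequences of the primitive decomposition. First,
given hard Lefschetz, $HR(k)$ is a condition on the signatures of the
Lefschetz forms \cite[\S2]{EW14}. So it is an open condition on the form
and the operator, and it persists along any path of operators satisfying
hard Lefschetz. Second, if $L$ satisfies $HR(k)$ and $L'$ satisfies
$HR(k')$, then $L\otimes1+1\otimes L'$ satisfies $HR(k+k')$. (This reduces
to the classical Hodge--Riemann relations for a product of two projective
spaces.)

\begin{lem}\label{lem:one}
For any $x_1,\dots,x_m$, some ample operator satisfies the conclusion of
Theorem~\ref{thm:long} for all $z$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $L'$ be such an
operator on $B=B_{x_1}\cdots B_{x_{m-1}}$. Choose a splitting
$B=\bigoplus_iH^i(B)(-i)$ of the perverse filtration. For $\e>0$, let
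$g_\e$ be the automorphism acting by $\e^i$ on the $i$-th summand. By
Theorem~\ref{thm:input}(2), the component of $L'$ from the $i$-th summand
to the $j$-th is zero for $j>i+2$, and these two summands are orthogonal
for $i+j<0$. Hence, as $\e\to0$, the operator
$\e^2g_\e^{-1}\circ L'\circ g_\e$ and the form $\la g_\e-,g_\e-\ra$
converge. Their limits are the operator $L'\otimes1$ and the product form
on
\[
B=\bigoplus_wH_w^\bullet(B)\otimes_\RM B_w .
\]

Choose $\rho_0$ with $\la\rho_0,\alpha_s^\vee\ra=2$ for all $s$, and
consider the ample operator $L_\e=\e^2L'B_{x_m}+B\rho_0B_{x_m}$. Transport
$L_\e$ and the form on $V$ by $g_\e B_{x_m}$, which commutes with
$B\rho_0B_{x_m}$. As $\e\to0$, the results converge to the operator
$L'\otimes1+1\otimes(B_w\rho_0B_{x_m})$ and the product form on
\[
V=\bigoplus_wH_w^\bullet(B)\otimes_\RM H_z^\bullet(B_wB_{x_m}).
\]
The limit satisfies $HR(k)$, by the inductive hypothesis and
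Theorem~\ref{thm:main}. Hence so does $L_\e$ for small $\e$. Only finitely
many $z$ have $V\ne0$, so one $\e$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We use induction on $\dim V$, for all Coxeter systems, realizations and
sequences at once. Assume $V\ne0$, and let $L$ be ample. Choose
$\varpi_s\in\hg^*$ with $\la\varpi_s,\alpha_{s'}^\vee\ra=2\delta_{ss'}$.
Let $\eta_{j,s}$ be the operator on $V$ given by multiplication by
$\varpi_s$ in the $j$-th gap. By \eqref{eq:invariant}, every ample
operator acts on $V$ as a positive combination of the $\eta_{j,s}$. Write
$L=\sum c_{j,s}\eta_{j,s}$ with $c_{j,s}>0$.

Fix $j$ and $s$. Apply Proposition~\ref{prop:insert} with $d=1$ and
$\rho=\varpi_s$, writing $t=t_1$. We obtain a surjection of degree one
\[
\pi:V\to\wt V=H_z^\bullet(B_{x_1}\cdots B_{x_j}B_tB_{x_{j+1}}\cdots
B_{x_m})
\]
with kernel $\ker\eta_{j,s}$. As $\eta_{j,s}$ is nilpotent,
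$\dim\wt V<\dim V$. For $c\gg0$, each $\wt\rho_i=\rho_i+ce_1^*$ is
dominant regular for $\wt W$. Let $\wt L$ be the ample operator given by
$\frac12\wt\rho_j$ on each side of $B_t$, and by $\wt\rho_i$ in the gap
after $B_{x_i}$ for $i\ne j$. Then $\wt L\pi=\pi L$, because $\delta_t$ is
a bimodule map and $e_1^*$ acts as zero on $V$. By induction, $\wt L$
satisfies $HR(k+1)$.

Now let $d\ge1$, and suppose that $\xi\in V^{-d}$ satisfies $L^d\xi=0$.
Then $\pi\xi\in\wt V^{-(d-1)}$ is primitive. We may assume
$d\equiv k\pmod2$, as otherwise $\xi=0$. By \eqref{eq:isometry} and
$HR(k+1)$,
\[
(-1)^{(k-d)/2}\la\xi,\eta_{j,s}L^{d-1}\xi\ra
=(-1)^{(k-d+2)/2}\la\pi\xi,\wt L^{d-1}\pi\xi\ra\ge0,
\]
with equality only if $\eta_{j,s}\xi=0$. The sum of the left-hand sides,
weighted by the $c_{j,s}$, is $\pm\la\xi,L^d\xi\ra=0$. So every
$\eta_{j,s}$ kills $\xi$, and hence so does the operator of
Lemma~\ref{lem:one}. That operator satisfies hard Lefschetz and $d\ge1$,
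so $\xi=0$.

Thus all ample operators satisfy hard Lefschetz. They form a convex set,
and by Lemma~\ref{lem:one} one of them satisfies $HR(k)$. Hence they all
do.
\end{proof}

\begin{remark}\label{rem:standard}
In this section, Theorem~\ref{thm:main} was used only for $\rho_0$, and
Proposition~\ref{prop:insert} only for the $\varpi_s$. These forms take
only the values $0$ and $2$ on simple coroots, so $\wt\hg$ is standard
whenever $\hg$ is. For standard $\hg$, then, Theorem~\ref{thm:long} rests
only on the standard case of Theorem~\ref{thm:input}. Taking $m=2$, the
same is true of Theorems \ref{thm:rhl} and \ref{thm:main} for every
dominant regular $\rho$. (Whether $\dim\hg$ is minimal is immaterial. A
realization is the sum of a minimal one and a trivial representation, and
the latter only extends scalars.)
\end{remark}

\end{document}
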